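# A short proof that equivalences of measurable categories are pullbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yetter proved that a bounded invertible functor between categories of measurable fields of Hilbert spaces is pullback along an isomorphism of measurable spaces. We give a one-page proof from the definitions. A vector in a fibre is itself a morphism, so the functor can be applied to it, and this gives the required natural isomorphism. A short additional lemma removes the boundedness hypothesis.

## 1. The theorem

Throughout, $X$ and $Y$ are measurable spaces whose points are measurable. This is the only assumption on the spaces in [Y, §3].

A *measurable field* $H$ on $X$ is a family of complex Hilbert spaces $H_x$ together with a vector space $M_H$ of sections, called measurable, such that:

- **(M1)** $x\mapsto\|\xi(x)\|$ is measurable for every $\xi\in M_H$.
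- **(M2)** A section $\eta$ lies in $M_H$ if $x\mapsto\langle\xi(x),\eta(x)\rangle$ is measurable for every $\xi\in M_H$.
- **(M3)** Some sequence $\xi_1,\xi_2,\dots$ in $M_H$ has dense values in every fibre.

Inner products are linear in the second variable. A morphism $\phi:H\to K$ is a family of operators $\phi_x:H_x\to K_x$ that maps $M_H$ into $M_K$ and satisfies $\|\phi\|=\sup_x\|\phi_x\|<\infty$. This defines the category $\mathbf{Meas}(X)$.

A functor $F$ is *additive* if it preserves sums of morphisms. It is *bounded by* $N>0$ if $\|F\phi\|\le N\|\phi\|$ for all $\phi$.

Let $f:Y\to X$ be a bijection that is measurable in both directions. The *pullback* $f^*H$ has fibres $H_{f(y)}$ and measurable sections $\xi\circ f$, for $\xi\in M_H$. On morphisms, $(f^*\phi)_y=\phi_{f(y)}$. For a measurable set $E\subseteq Y$, define $f_E^*$ in the same way, but replace each fibre over $E$ by its conjugate Hilbert space. Thus $f^*_\varnothing=f^*$.

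**Theorem 1.** *Let $F:\mathbf{Meas}(X)\to\mathbf{Meas}(Y)$ be an additive equivalence bounded by $N$. Then there are a bimeasurable bijection $f:Y\to X$, a measurable set $E\subseteq Y$, and a natural isomorphism $t:f_E^*\to F$ whose components and their inverses have norm at most $N$.*

*If $F$ is $\mathbb C$-linear, then $E=\varnothing$, so $F\cong f^*$. If $F$ preserves adjoints, then $t$ is unitary.*

### Previous results

The main theorem of [Y], proved in §3 there, says that a bounded additive isomorphism with bounded inverse is naturally isomorphic to a pullback.

In that statement "additive" must include $\mathbb C$-linearity, as it does when the result is recalled at the start of [Y, §5]. To see why, let $X$ be a point. The functor $H\mapsto\overline H$ is additive, isometric and its own inverse. It sends $i\cdot\mathrm{id}$ to $-i\cdot\mathrm{id}$, so it is not isomorphic to the identity, which is the only pullback. Theorem 1 contains Yetter's theorem and also gives the correct conclusion for functors that are merely additive.

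Yetter's proof has three stages.

1. It develops a structure theory: restriction to measurable sets, classification of partial line bundles, measurable Gram–Schmidt, orthogonal complements, and line-bundle summands.
2. It shows that $F$ preserves partial line bundles, and preserves inclusion and disjointness of their supports.
3. It extends the comparison with $f^*$ from line bundles to fields of bounded rank, and then to all fields by gluing over subfields of rank at most two.

Crane and Yetter [CY, Theorem 4] quote the result without a boundedness hypothesis and without proof. The proof in [Y] does use boundedness. Baez, Baratin, Freidel and Wise [BBFW, §3] prove a version for standard Borel spaces. They assume from the outset that the functor and its inverse are given by direct integrals, and their composition of such functors rests on disintegration of measures.

### What is new

The proof in §2 replaces Yetter's three stages by a direct construction. It examines one line bundle and one commutative ring, and then defines $t$ for all fields at once by a single formula. It uses no decomposition of fields, no Gram–Schmidt process, no distinction between finite and infinite rank, and no measures. It cites no lemma of [Y] and assumes no bound on the inverse functor.

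In §3 we show that every equivalence of the underlying categories is isomorphic to some $f_E^*$, with no further hypothesis. In §4 we record, for completeness, a short proof of the other result announced in the abstract of [Y], which is classical.

Some ideas are borrowed. Recovering an operator from the action of an isomorphism on rank-one maps goes back to Eidelheit [E]. Studying a functor through its value on a generator is the Eilenberg–Watts method; see [MSS] for Hilbert modules. The unit section in Step 1 is chosen as in [Y].

## 2. Proof of Theorem 1

**Notation.** By (M1) and polarization, inner products of measurable sections are measurable. Hence (M2) immediately gives:

> $(*)$ $M_H$ is closed under multiplication by measurable functions and under pointwise limits of sequences. It contains every section that vanishes off a single point.

Write $I$ for the constant field $\mathbb C$ on either space. By $(*)$, the space $\Gamma(H)=\mathrm{Hom}(I,H)$ is the space of bounded measurable sections of $H$, with the supremum norm. In particular, $\mathrm{End}(I)$ is the ring of bounded measurable functions. Each $\xi\in\Gamma(H)$ has an adjoint $\xi^*=\langle\xi,\cdot\rangle:H\to I$ of the same norm.

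Let $1_x$ be the indicator function of $\{x\}$. We identify $v\in H_x$ with the section equal to $v$ at $x$ and zero elsewhere. Then
$$H_x=\Gamma(H)1_x\subseteq\Gamma(H),\qquad \xi(x)=\xi1_x .$$

Since $F$ is additive and bounded, it is $\mathbb Q$-linear and continuous on each space of morphisms. It is therefore $\mathbb R$-linear.

**Step 1: we may assume $F(I)=I$.** Put $L=F(I)$ and let $y\in Y$.

The ring $\mathrm{End}(L)\cong\mathrm{End}(I)$ is commutative. By $(*)$ it contains every bounded operator on $L_y$, extended by zero. Hence $\dim L_y\le1$.

The object $I$ is a generator: for each nonzero $\phi:H\to K$ there is $v:I\to H$ with $\phi v\ne0$. Equivalences preserve generators, so there is $\alpha:L\to I$ with $1_y\alpha\neq0$. Hence $\dim L_y=1$.

Take a sequence $(\xi_n)$ for $L$ as in (M3). Set $e(y)=\xi_n(y)/\|\xi_n(y)\|$, where $n$ is the first index with $\xi_n(y)\ne0$. This section is a pointwise sum of measurable multiples of the $\xi_n$, so it is measurable by $(*)$. Thus $e:I\to L$ is unitary, with inverse $e^*$.

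Use $e$ to identify $F(I)$ with $I$. This replaces $F$ by a unitarily isomorphic functor, which affects neither the hypotheses nor the conclusions.

**Step 2: the map $f$ and the set $E$.** Now $F$ is a ring isomorphism from the bounded measurable functions on $X$ to those on $Y$. The idempotents in these rings are the indicators of measurable sets, and the minimal nonzero idempotents are the indicators of points. So there is a bijection $f:Y\to X$ with
$$F(1_{f(y)})=1_y .$$
For measurable $A\subseteq X$, we have $1_A1_{f(y)}\neq0$ exactly when $F(1_A)1_y\ne0$. Hence $F(1_A)=1_{f^{-1}(A)}$. As $F$ is bijective on idempotents, $f$ is bimeasurable.

Since $F(i)^2=-1$, the function $F(i)$ equals $-i$ on a measurable set $E$ and equals $i$ elsewhere. If $F$ is $\mathbb C$-linear, then $E=\varnothing$.

**Step 3: apply $F$ to vectors.** Fix $H$ and $y$, and put $x=f(y)$. The bijection $F:\Gamma(H)\to\Gamma(FH)$ satisfies $F(\xi1_x)=F(\xi)1_y$. It therefore restricts to an $\mathbb R$-linear bijection
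$$t_y:H_x\to(FH)_y,\qquad t_y(v)=F(v),$$
and
$$t_y\big(\xi(f(y))\big)=F(\xi)(y)\qquad\text{for all }\xi\in\Gamma(H).\tag{1}$$
We check that $t=(t_y)$ is the required isomorphism $f_E^*H\to FH$.

*Linearity.* Since $F(vi)=F(v)F(i)$, the map $t_y$ is linear for $y\notin E$ and conjugate-linear for $y\in E$. In both cases it is linear on $(f_E^*H)_y$.

*Bounds.* Applying $F$ to $v^*v=\|v\|^21_x$ gives
$$F(v^*)F(v)=\|v\|^21_y.\tag{2}$$
Taking norms gives $\|v\|^2\le N\|v\|\,\|t_yv\|$. Therefore
$$N^{-1}\|v\|\le\|t_yv\|\le N\|v\|.$$
If $F$ preserves adjoints, (2) says that $\|t_yv\|=\|v\|$, so $t_y$ is unitary.

*Measurability.* By (1), $t$ maps the bounded measurable sections of $f_E^*H$ onto those of $FH$. Any measurable section $\xi$ is a bounded measurable section multiplied by the real measurable function $1+\|\xi(\cdot)\|$. By $(*)$, both $t$ and $t^{-1}$ therefore preserve measurable sections.

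*Naturality.* For $\phi:H\to K$ and $v\in H_x$,
$$t_y(\phi_xv)=F(\phi v)=F(\phi)F(v)=(F\phi)_y(t_yv).\qquad\blacksquare$$

## 3. Removing the hypotheses on $F$

This section is not needed for Yetter's theorem. The lemma is a categorical version of the classical argument that rules out discontinuous automorphisms of $\mathbb C$ in infinite dimensions; compare [A] and [KM].

**Lemma 2.** *Let $F:\mathbf{Meas}(X)\to\mathbf{Meas}(Y)$ be any additive functor. For each pair $H,K$ there is a constant $N_{H,K}$ such that $\|F\phi\|\le N_{H,K}\|\phi\|$ for all $\phi:H\to K$.*

*Proof.* Let $K^\infty$ have the Hilbert sums $\bigoplus_{n\ge1}K_x$ as fibres, and call a section measurable when all its coordinates are. This is a measurable field. Indeed, (M1) follows by summing squared norms, and (M2) by testing against sections with one nonzero coordinate. For (M3), take finite strings of terms from a dense sequence for $K$. Let $p_n:K^\infty\to K$ be the coordinate projections.

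Suppose that $F$ is unbounded on every ball about $0$ in $\mathrm{Hom}(H,K)$. Choose $\phi_n$ with $\|\phi_n\|\le2^{-n}$ and $\|F\phi_n\|>n\|Fp_n\|$. Then $\phi=(\phi_n)_n$ is a morphism $H\to K^\infty$ with $p_n\phi=\phi_n$. Hence
$$n\|Fp_n\|<\|F\phi_n\|\le\|Fp_n\|\,\|F\phi\|,$$
which is impossible for $n\ge\|F\phi\|$. So $F$ is bounded on some ball about $0$. Since $F$ is $\mathbb Q$-linear, rescaling by rationals gives the claim. $\blacksquare$

**Theorem 3.** *Every equivalence of categories $F:\mathbf{Meas}(X)\to\mathbf{Meas}(Y)$ is naturally isomorphic to $f_E^*$ for a unique pair $(f,E)$. It is isomorphic to a pullback if and only if it is $\mathbb C$-linear.*

*Proof.* Both categories have finite biproducts, formed fibrewise. An equivalence preserves biproducts, and $\phi+\psi$ is the composite of the diagonal, $\phi\oplus\psi$ and the codiagonal. So $F$ is additive. By Lemma 2 it is continuous on each space of morphisms, hence $\mathbb R$-linear.

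Apart from $\mathbb R$-linearity, §2 uses the bound on $F$ only in the paragraph *Bounds*. For a given $H$, it uses it there only on $\mathrm{Hom}(I,H)$ and $\mathrm{Hom}(H,I)$. The same proof therefore works with $N=\max(1,N_{I,H},N_{H,I})$, which depends on $H$ but not on $y$. Thus $F\cong f_E^*$, with $E=\varnothing$ if $F$ is $\mathbb C$-linear. Conversely, any functor isomorphic to the $\mathbb C$-linear functor $f^*$ is $\mathbb C$-linear.

Finally, suppose $F\cong f_E^*$. Then $F(1_x)$ is supported exactly at $f^{-1}(x)$, and $F(i)$ acts as $-i$ exactly over $E$. So $F$ determines $f$ and $E$. $\blacksquare$

## 4. Tensor products distribute over direct integrals

The second result announced in [Y] is proved there for $\sigma$-finite measures on Lusin spaces, by Gram–Schmidt and an approximation argument. It is classical (see [D, Part II, Chapter 1]), and the standard orthogonality argument needs neither hypothesis.

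Let $H$ be a measurable field on $X$ and let $V$ be a separable Hilbert space. The field $H\otimes V$ has fibres $H_x\otimes V$. Its measurable structure is generated by the sections $x\mapsto\xi(x)\otimes v$, for $\xi\in M_H$ and $v\in V$. The direct integral $\int^\oplus H\,d\mu$ is the Hilbert space of square-integrable measurable sections modulo equality almost everywhere.

**Proposition 4.** *For any measure $\mu$ on $X$, the formula $U(\xi\otimes v)(x)=\xi(x)\otimes v$ defines a unitary*
$$U:\Big(\int^\oplus H\,d\mu\Big)\otimes V\longrightarrow\int^\oplus(H\otimes V)\,d\mu,$$
*natural in $H$ and $V$.*

*Proof.* The formula preserves inner products of elementary tensors, so it defines an isometry, whose range is closed. Let $\psi$ be orthogonal to this range. Choose an orthonormal basis $(e_j)$ of $V$ and write $\psi(x)=\sum_j\psi_j(x)\otimes e_j$.

For $\xi\in M_H$ we have $\langle\xi(x),\psi_j(x)\rangle=\langle\xi(x)\otimes e_j,\psi(x)\rangle$, so $\psi_j$ is measurable by (M2). It is square-integrable because $\|\psi_j(x)\|\le\|\psi(x)\|$. Thus
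$$0=\langle U(\psi_j\otimes e_j),\psi\rangle=\int\|\psi_j(x)\|^2\,d\mu(x).$$
Summing over $j$ gives $\psi=0$, so $U$ is onto. Naturality holds on elementary tensors, and hence everywhere by continuity. $\blacksquare$
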